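\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\H{{\cal H}}
\def\J{{\cal J}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Diff{{\rm Diff}}
\def\Dom{{\rm Dom}\,}
\def\supp{{\rm supp}\,}
\def\wt{{\rm wt}\,}
\def\Tr{{\rm Tr}}
\def\pf{\noindent{\it Proof. }}
\renewcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{\huge Representations Of Conformal Nets Are Hyperfinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every representation of a conformal net on the circle generates an injective, hence hyperfinite, von Neumann algebra. We do not assume rationality, strong additivity, finite generation or finiteness of the energy multiplicities. This is the amenability part of the problem of whether all conformal nets are of type I; that problem itself remains open. The proof rests on local energy bounds, which we establish for all the fields of any conformal net. We also give an orbifold of central charge $4$ whose Zhu algebra satisfies no polynomial identity. 2020MSC: 81R15, 46L10, 17B69.
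\end{abstract}

\section{Introduction}

Let $\A$ be a conformal net on $S^1$ and let $\pi$ be a representation of $\A$ (cf. \S2.1). Write $\pi(\A)''$ for the von Neumann algebra generated by all the $\pi_I(\A(I))$. The net is said to be of type I if $\pi(\A)''$ is of type I for every $\pi$. This property is used to decompose representations into irreducible ones, to factorize the irreducible representations of a tensor product, and to identify rotational KMS states with Gibbs states. It holds for completely rational nets by \cite{KLM}. Longo and Tanimoto \cite{LT} verified it for the $U(1)$-current net, the Virasoro nets and their finite tensor products. Whether every conformal net is of type I is an open problem.

The vacuum representation of an arbitrary conformal net is now well understood. Henriques and Tener have shown that it has the trace class property and comes from a strongly local vertex operator algebra (cf. \cite{HT1}, \cite{HT2}, \cite{HT3}). They also attach a module of this algebra to $\pi$, under the hypothesis that the conformal Hamiltonian of $\pi$ has discrete spectrum with finite multiplicities. That hypothesis already forces $\pi(\A)''$ to be of type I. Without it, we know of no result on the structure of $\pi(\A)''$ that applies to all nets. For example, it does not seem to have been excluded that the commutant of $\pi$ is a free group factor.

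Our main result, Th. \ref{main}, is that $\pi(\A)''$ is always injective. We do not solve the type I problem, since an injective algebra may be of type II or III. What we obtain is the analogue for conformal nets of Connes' theorem \cite{C} that unitary representations of connected Lie groups generate injective algebras. For strongly additive nets the statement is elementary (cf. Remark \ref{easy}). In general $\pi(\A)''$ is generated by injective algebras which are neither nested nor commuting, and this alone gives no information.

The proof has two steps. In the first we make the fields of $\A$ act in the representation $\pi$. A bound by the vacuum Hamiltonian cannot be carried over to $\pi$ directly, because the Hamiltonian is not local. We therefore bound every field by a power of a {\it localized} energy density (cf. Prop. \ref{local}). Carpi, Tanimoto and Weiner \cite{CTW} obtained such bounds for primary fields of weight $d$ which satisfy an optimal energy bound, of order $d-1$. We take from them the idea of deforming the Hamiltonian by diffeomorphisms, which is also used in \cite{WY}. Starting from the generator of translations, and from a boundedness theorem of \cite{HT3}, we remove the optimality assumption, at the cost of the order $d+1$. The local fields in $\pi$ are then glued by a partition of unity, as is done for lattice nets in \cite{DX}.

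In the second step we count. The modes of the fields span a Lie algebra, whose growth is subexponential by the trace class property. As observed by Smith \cite{S}, this growth property passes to the enveloping algebra. By the argument of Kirchberg and Vaillant \cite{KV}, it makes the $C^*$-algebra of modes with an energy cutoff nuclear.

One might hope to reach type I by bounding the dimensions of the lowest energy spaces, as one does for the Virasoro nets. Prop. \ref{example} shows that no such bound exists in general, even for representations whose lowest weight is arbitrarily close to $0$.

In \S2 we collect the facts about nets, fields and growth that we use. The local energy bounds are proved in \S3. In \S4 we construct the modes in an arbitrary representation, prove Th. \ref{main} and its corollaries, and give the example.

\section{Preliminaries}

\subsection{Conformal nets and their representations}

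An {\it interval} is a non-empty, non-dense open arc of $S^1$. All Hilbert spaces are separable. A {\it conformal net} is an irreducible local net $I\mapsto \A(I)\subset B(\H)$ which is covariant under a positive energy projective unitary representation $U$ of $\Diff(S^1)$, with vacuum vector $\Omega$; see \cite{CKLW} for the axioms. If $\gamma$ is the identity on $I$, then $U(\gamma)$ commutes with $\A(I)$. We exclude the trivial net, so that each $\A(I)$ is a type III factor. We write $L_0$ for the generator of rotations and $\H^\infty$ for its smooth vectors. For a smooth function or vector field $f$, we let $\|f\|_m$ be its $C^m$ norm.

For a smooth real vector field $g$, let $T(g)$ be the self-adjoint generator of its flow, normalized to have vacuum expectation $0$. It is affiliated with $\A(I)$ if $\supp g\subset I$. The operator $U(\gamma)T(g)U(\gamma)^*$ differs from $T(\gamma_*g)$ by a real constant. There is a constant $K$ such that
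\begin{equation}\label{qei}
T(g)\geq -K\|g\|_2\qquad\hbox{whenever } g\geq 0
\end{equation}
(cf. \cite{FH}, and (2.8) of \cite{WY} for this form).

A {\it representation} $\pi$ of $\A$ is a family of normal unital representations $\pi_I$ of the $\A(I)$ on one Hilbert space $\H_\pi\neq 0$, compatible with inclusions of intervals. Since $\A(I)$ is a type III factor, there is a unitary $W_I:\H_\pi\to\H$ with $\pi_I(x)=W_I^*xW_I$. For a closed operator $X$ affiliated with $\A(I)$ we put $\pi(X)=W_I^*XW_I$. By the polar decomposition, this depends neither on $W_I$ nor on $I$. We write $T_\pi(g)=\pi(T(g))$ when $g$ is supported in an interval.

\begin{proposition}\label{cov}
Let $\pi$ be a representation of $\A$.

(1) $\pi$ is covariant under a one-parameter rotation group $e^{i\theta L_0^\pi}\in\pi(\A)''$ with $L_0^\pi\geq0$.

(2) Let $\H_\pi^\infty$ be the space of smooth vectors for $L_0^\pi$, and let $g$ be supported in an interval. Then $\H_\pi^\infty$ is invariant under $T_\pi(g)$ and is a core for every polynomial in $T_\pi(g)$. For each $k$ there is a constant $C$ with
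$$\|T_\pi(g)^k\xi\|\leq C\|(1+L_0^\pi)^k\xi\|,\qquad \xi\in\H_\pi^\infty .$$
\end{proposition}

These facts are known. By \cite{AFK} and \cite{H}, the unitaries $\pi(U(\gamma))$ with $\gamma$ localized generate a representation of the Virasoro group which makes $\pi$ covariant. It has positive energy by \cite{W}, so it is a direct integral of highest weight representations (cf. \cite{NS}, \cite{Z}). The linear energy bounds of \cite{GW} then give the estimate in (2). They also give the invariance of $\H_\pi^\infty$ under $e^{itT_\pi(g)}$ (cf. \cite{TL}), and hence the core property. In the vacuum representation (2) holds for every $g$, and $T(g)\xi$ depends continuously on $g\in C^\infty$ for $\xi\in\H^\infty$.

\begin{remark}\label{easy}
The algebras $\A(I)$ are injective, since $\A$ is split by \cite{MTW}. If $\A$ is strongly additive, then $\pi(\A)''$ is generated by the increasing sequence $\pi_{I_n}(\A(I_n))$, where the $I_n$ exhaust the complement of a point. So it is injective. This argument is not available for nets such as the Virasoro nets with $c>1$ or the $W_3$ nets with $c>2$, which are not strongly additive.
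\end{remark}

\subsection{Smeared fields}

Let $V\subset\H$ be the space of finite energy vectors. We use the following results of Henriques and Tener: part (1) is Th. B of \cite{HT2}, and parts (2) and (3) are contained in \cite{HT1} and Th. 5.11 of \cite{HT3}.

\begin{theorem}\label{HT}
(1) $\Tr\, q^{L_0}<\infty$ for $0<q<1$.

(2) $V$ is a simple unitary vertex operator algebra, it is strongly local in the sense of \cite{CKLW}, and $\A$ is the net generated by its smeared fields.

(3) Let $F$ be a univalent map of the closed unit disc into itself with $F(0)=0$, and let $F_*:V\to V$ be the associated change of coordinate. If a field is smeared with a smooth function on $S^1$ whose support is disjoint from the image of $F$, then its product with $F_*$ on the right is bounded.
\end{theorem}

For $a\in V$ of weight $d$ write $Y(a,z)=\sum_n a_nz^{-n-d}$. For $\varphi=\sum_n\hat\varphi_ne^{in\theta}\in C^\infty(S^1)$ let $Y(a,\varphi)$ be the closure of $\sum_n\hat\varphi_na_n$ on $V$. It preserves $\H^\infty$.

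Fix a homogeneous basis $\mathfrak B$ of the quasi-primary vectors of positive weight which contains the conformal vector $\omega$ and consists of Hermitian vectors, so that $a_n^*=a_{-n}$ on $V$ (cf. \cite{CKLW}). Then $V$ is spanned by $\Omega$ and the $L_{-1}^ja$ with $a\in\mathfrak B$. Hence $\A(I)$ is generated by the $Y(a,\varphi)$ with $a\in \mathfrak B$ and $\supp\varphi\subset I$. Also $Y(\omega,g)=T(g\partial_\theta)$ for real $g$.

For $a,b\in\mathfrak B$ the Borcherds commutator formula takes the form
\begin{equation}\label{comm}
[a_m,b_n]=\sum_e p^e_{ab}(m,n)\,e_{m+n}.
\end{equation}
Here the $p^e_{ab}$ are polynomials, $\Omega_n=\delta_{n,0}$, and $e$ runs over the elements of $\mathfrak B\cup\{\Omega\}$ with $\wt e<\wt a+\wt b$. Equivalently, on $\H^\infty$,
\begin{equation}\label{scomm}
[Y(a,\varphi),Y(b,\psi)]=\sum_eY(e,B^e(\varphi,\psi)),
\end{equation}
where $B^e$ is the bidifferential operator with constant coefficients and symbol $p^e_{ab}$.

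We identify $S^1\smallsetminus\{1\}$ with $\R$ by $x=i(1+z)/(1-z)$. Let $P=T(\partial_x)\geq0$ be the generator of translations, and let $\delta_\lambda(x)=\lambda x$. For $a\in\mathfrak B$ of weight $d$ and $f\in C_c^\infty(\R)$ put $\Phi_a(f)=Y(a,(dx/d\theta)^{1-d}f)$. M\"obius covariance gives
\begin{gather}
e^{isP}\Phi_a(f)e^{-isP}=\Phi_a(f(\cdot-s)),\label{transl}\\
U(\delta_\lambda)\Phi_a(f)U(\delta_\lambda)^*=\lambda^{d-1}\Phi_a(f(\cdot/\lambda)),\qquad U(\delta_\lambda)PU(\delta_\lambda)^*=\lambda P.\label{dil}
\end{gather}

If $X$ is closed and $R$ is bounded, the statement ``$XR$ is bounded'' includes the statement that the range of $R$ lies in $\Dom X$.

\subsection{Growth and nuclearity}

For a subspace $X$ of an algebra let $X^\ell$ be the span of the products of $\ell$ elements of $X$. The algebra has {\it subexponential growth} if $\limsup_\ell(\dim X^\ell)^{1/\ell}\leq1$ for every finite dimensional $X$. The next lemma is due to Kirchberg and Vaillant \cite{KV}. We include the short proof.

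\begin{lemma}\label{KV}
A $C^*$-algebra $C$ which has a dense $*$-subalgebra $C_0$ of subexponential growth is nuclear.
\end{lemma}

\pf Let $D$ be a $C^*$-algebra and let $Z\subset C$ be a finite dimensional subspace. Choose an Auerbach basis $z_i$ of $Z$, and extend the dual basis to functionals of norm one on $C$. If $y=\sum z_i\otimes y_i\in Z\otimes D$, the slice maps give $\|y_i\|\leq\|y\|_{\min}$. Hence $\|y\|_{\max}\leq (\dim Z)\|y\|_{\min}$.

Now let $x$ be in the algebraic tensor product of $C_0$ and $D$, and choose a finite dimensional $X\subset C_0$ with $x^*x\in X\otimes D$. Taking $y=(x^*x)^\ell$ we get
$$\|x\|_{\max}^{2\ell}\leq(\dim X^\ell)\,\|x\|_{\min}^{2\ell}.$$
Letting $\ell\to\infty$ shows that the two norms agree on a dense subalgebra of $C\otimes_{\max}D$. \qed

\section{Local energy bounds}

We first bound the fields by the generator of translations.

\begin{lemma}\label{Pbound}
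Let $a\in\mathfrak B$ have weight $d$ and let $J\subset\R$ be a compact interval. There are constants $C,m$ such that
$$\|\Phi_a(f)(1+P)^{-d-1}\|\leq C\|f\|_m$$
for all smooth $f$ supported in $J$. The operator $\Phi_a(f)(1+P)^{-d-1}$ is linear in $f$.
\end{lemma}

\pf The map $F(z)=z/(2-z)$ fixes $0$ and sends the unit disc onto a disc which meets $S^1$ only at $1$. In the coordinate $x$ it is $x\mapsto(x+i)/2$. Hence $F_*$ is the restriction to $V$ of $e^{-P/2}U(\delta_{1/2})$. By (3) of Th. \ref{HT} and the closedness of $\Phi_a(f)$, the operator $\Phi_a(f)e^{-P/2}$ is bounded for every $f\in C_c^\infty(\R)$.

Since $F_*V=V$, the matrix elements of this operator between the dense subspaces $U(\delta_{1/2})V$ and $V$ are linear and continuous in $f$. So the operator is linear in $f$, and by the closed graph theorem there are $C_1,m$ with
$$\|\Phi_a(f)e^{-P/2}\|\leq C_1\|f\|_m\qquad\hbox{if }\supp f\subset[-1,1].$$
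Use (\ref{transl}) and a partition of unity consisting of the integer translates of one function. This gives
\begin{equation}\label{wide}
\|\Phi_a(f)e^{-P/2}\|\leq C_2(1+r)\|f\|_m\qquad\hbox{if }\supp f\subset[-r,r].
\end{equation}

Let $\supp f\subset J$ and $0<t\leq1/2$, and put $\lambda=1/(2t)\geq1$. Then $\|f(\cdot/\lambda)\|_m\leq\|f\|_m$. By (\ref{dil}) and (\ref{wide}),
$$\|\Phi_a(f)e^{-tP}\|=\lambda^{d-1}\|\Phi_a(f(\cdot/\lambda))e^{-P/2}\|\leq C_3t^{-d}\|f\|_m .$$
For $t\geq1/2$ the left side is at most its value at $t=1/2$. Finally
$$(1+P)^{-d-1}=\frac1{d!}\int_0^\infty t^de^{-t}e^{-tP}\,dt .$$
For each $\xi\in \H$ the function $t\mapsto t^de^{-t}\Phi_a(f)e^{-tP}\xi$ is continuous on $(0,\infty)$ and integrable, by the two estimates just given. As $\Phi_a(f)$ is closed, it may be taken under the integral sign, and the lemma follows. \qed

\begin{proposition}\label{local}
Let $I,\tilde I$ be intervals with $\bar I\subset\tilde I$. There are a smooth vector field $g\geq0$ supported in $\tilde I$ and a constant $\kappa$ with $T(g)+\kappa\geq1$ which have the following property. For every $a\in\mathfrak B$ there are constants $C,m$ such that
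$$\|Y(a,\varphi)(T(g)+\kappa)^{-k}\|\leq C\|\varphi\|_m$$
for all $k\geq\wt a+1$ and all smooth $\varphi$ supported in $I$. The operator $Y(a,\varphi)(T(g)+\kappa)^{-k}$ is linear in $\varphi$.
\end{proposition}

\pf After a rotation we may assume that $\tilde I$ is a bounded interval of $\R$. Choose $\chi\in C_c^\infty(\tilde I)$ with $0\leq\chi\leq1$ and $\chi=1$ on $I$, and put $g=\chi^2\partial_x$. We shall approximate $g$ by vector fields which are conjugate to $\partial_x$ under diffeomorphisms fixing $I$ pointwise.

Choose $\psi\in C_c^\infty(\R)$, supported outside $\tilde I$, with $0\leq\psi\leq1/2$ and
$$\int\big((1-\psi)^{-2}-1\big)dx\geq|\tilde I|.$$
For $0<\epsilon\leq1$ and $0\leq s\leq1$ consider the strictly positive function
$$h=\chi+\epsilon(1-\chi)-\epsilon s\psi .$$
On $\tilde I$ we have $h\geq\epsilon$, so the integral of $\epsilon^2h^{-2}-1$ over $\tilde I$ lies in $[-|\tilde I|,0]$. It does not depend on $s$. The integral over the complement of $\tilde I$ is $\int((1-s\psi)^{-2}-1)dx$, which varies continuously from $0$ to at least $|\tilde I|$. So we can choose $s=s(\epsilon)$ such that the resulting function $h_\epsilon$ satisfies
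\begin{equation}\label{balance}
\int_\R\big(h_\epsilon^{-2}-\epsilon^{-2}\big)dx=0 .
\end{equation}
Put $g_\epsilon=h_\epsilon^2\partial_x$. The difference $g_\epsilon-g-\epsilon^2\partial_x$ is supported in a fixed compact subset of $\R$, and each of its $C^m$ norms is $O(\epsilon)$. Hence the $g_\epsilon$ form a bounded family of smooth vector fields on $S^1$, and $g_\epsilon\to g$ in $C^\infty$ as $\epsilon\to0$.

Let $\gamma_\epsilon$ be the primitive of $h_\epsilon^{-2}$ which is the identity on $I$. By (\ref{balance}), it is given near $+\infty$ and near $-\infty$ by one and the same affine map. It therefore extends to a smooth diffeomorphism of $S^1$, and it carries $g_\epsilon$ to $\partial_x$. With $U_\epsilon=U(\gamma_\epsilon)$ we get
$$U_\epsilon T(g_\epsilon)U_\epsilon^*=P-\kappa_\epsilon$$
for a real constant $\kappa_\epsilon$. Since $P\geq 0$ and $P\Omega=0$, the bottom of the spectrum of $T(g_\epsilon)$ is $-\kappa_\epsilon$. By (\ref{qei}) we can choose $\kappa$ such that $\kappa-\kappa_\epsilon\geq1$ for all $\epsilon$, and $T(g)+\kappa\geq1$.

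The unitary $U_\epsilon$ commutes with $\A(I)$, and so with the closed operator $Y(a,\varphi)$. Hence $R_\epsilon=(T(g_\epsilon)+\kappa)^{-k}$ satisfies
$$Y(a,\varphi)R_\epsilon=U_\epsilon^*\,Y(a,\varphi)(P+\kappa-\kappa_\epsilon)^{-k}\,U_\epsilon .$$
The operator $(P+\kappa-\kappa_\epsilon)^{-k}$ is $(1+P)^{-\wt a-1}$ times a contraction. By Lemma \ref{Pbound}, $Y(a,\varphi)R_\epsilon$ is linear in $\varphi$ and has norm at most $C\|\varphi\|_m$, with $C,m$ independent of $\epsilon$ and $k$.

On $\H^\infty$, which is a core for $T(g)$, we have $T(g_\epsilon)\to T(g)$. Thus $R_\epsilon\to R=(T(g)+\kappa)^{-k}$ strongly. Let $\xi\in\H$. The vectors $Y(a,\varphi)R_\epsilon\xi$ are bounded, and the graph of a closed operator is weakly closed. It follows that $R\xi\in\Dom Y(a,\varphi)$, and that $Y(a,\varphi)R\xi$ is the weak limit of these vectors. The bound and the linearity pass to the limit. \qed

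\begin{remark}
Condition (\ref{balance}) cannot be omitted. Without it $\gamma_\epsilon$ would be given by two different M\"obius maps on the two sides of the point at infinity, and it would not be smooth.
\end{remark}

\section{Representations}

In \S4.1 and \S4.2 we fix a conformal net $\A$ and an arbitrary representation $\pi$ of $\A$.

\subsection{The modes}

\begin{proposition}\label{fields}
Let $a\in\mathfrak B$ have weight $d$. There are unique operators $Y_\pi(a,\varphi):\H_\pi^\infty\to\H_\pi$, depending linearly on $\varphi\in C^\infty(S^1)$, such that $Y_\pi(a,\varphi)$ is the restriction of $\pi(Y(a,\varphi))$ whenever $\varphi$ is supported in an interval. For some constants $C,m$ they satisfy
\begin{equation}\label{ebound}
\|Y_\pi(a,\varphi)\xi\|\leq C\|\varphi\|_m\|(1+L_0^\pi)^{d+1}\xi\| .
\end{equation}
Moreover $e^{i\theta L_0^\pi}Y_\pi(a,\varphi)e^{-i\theta L_0^\pi}=Y_\pi(a,\varphi(\cdot-\theta))$.
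\end{proposition}

\pf Let $\varphi$ be supported in an interval. Choose $I,\tilde I$ with $\supp\varphi\subset I$ and $\bar I\subset\tilde I$, and take $g,\kappa$ from Prop. \ref{local}. The unitary $W=W_{\tilde I}$ carries $T_\pi(g)$ to $T(g)$ and $\pi(Y(a,\varphi))$ to $Y(a,\varphi)$. By Prop. \ref{cov},
\begin{equation}\label{into}
W\H_\pi^\infty\subset\Dom (T(g)+\kappa)^k\qquad\hbox{for all }k .
\end{equation}
By Prop. \ref{local}, $\H_\pi^\infty$ lies in the domain of $\pi(Y(a,\varphi))$. On $\H^\infty_\pi$ this operator is linear in $\varphi\in C_c^\infty(I)$, and by Prop. \ref{cov} it satisfies (\ref{ebound}).

Fix a finite smooth partition of unity $\{u_i\}$ on $S^1$, each $u_i$ being supported in an interval. Define $Y_\pi(a,\varphi)=\sum_i\pi(Y(a,u_i\varphi))$ on $\H_\pi^\infty$. This is linear in $\varphi$ and satisfies (\ref{ebound}). If $\varphi$ is supported in an interval, the linearity just proved shows that it agrees with $\pi(Y(a,\varphi))$. Uniqueness is clear, and the last statement follows from uniqueness and the covariance of $\pi$. \qed

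\begin{definition}
The modes of $a$ in $\pi$ are the operators $a^\pi_n=Y_\pi(a,e^{in\theta})$, $n\in\Z$. For $j\in\Z$ let $E_j$ be the spectral projection of $L_0^\pi$ for $(-\infty,j]$, and put $D=\bigcup_jE_j\H_\pi$.
\end{definition}

Note that $E_j=0$ for $j<0$. The bounded operator $X=a_n^\pi(1+L_0^\pi)^{-\wt a-1}$ satisfies $e^{i\theta L_0^\pi}X=Xe^{i\theta(L_0^\pi-n)}$. By the spectral theorem,
\begin{equation}\label{shift}
E_ja_n^\pi=a_n^\pi E_{j+n}\qquad\hbox{on }\H_\pi^\infty .
\end{equation}
In particular the modes preserve $D$, and each $a_n^\pi E_j$ is bounded.

\begin{proposition}\label{lie}
On $D$ the operator $a_{-n}^\pi$ is the formal adjoint of $a_n^\pi$, and the modes satisfy the relations (\ref{comm}).
\end{proposition}

\pf For real $\varphi$ supported in an interval, $Y(a,\varphi)$ is symmetric, and so is $\pi(Y(a,\varphi))$. By linearity $Y_\pi(a,\bar\varphi)$ is the formal adjoint of $Y_\pi(a,\varphi)$ for every $\varphi$. This proves the first statement.

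Let $\varphi,\psi$ be supported in one interval, and choose $I,\tilde I,g,\kappa$ as in the previous proof. We take inner products to be linear in the first variable. By (\ref{scomm}), for $\xi,\eta\in\H^\infty$ we have
\begin{multline}\label{form}
\langle Y(b,\psi)\xi,Y(a,\bar\varphi)\eta\rangle-\langle Y(a,\varphi)\xi,Y(b,\bar\psi)\eta\rangle\\
=\sum_e\langle Y(e,B^e(\varphi,\psi))\xi,\eta\rangle .
\end{multline}
Take $k>\wt a+\wt b$. By Prop. \ref{local}, all the terms are continuous for the graph norm of $(T(g)+\kappa)^k$. Since $\H^\infty$ is a core for this operator, (\ref{form}) holds on its whole domain. By (\ref{into}), it holds with $Y_\pi$ in place of $Y$ for $\xi,\eta\in\H_\pi^\infty$.

Any two arcs of length less than $\pi/2$ lie in a common interval. Both sides of (\ref{form}) are bilinear in $(\varphi,\psi)$, so a partition of unity subordinate to such arcs extends the identity for $Y_\pi$ to all $\varphi,\psi$. Now take $\varphi=e^{im\theta}$, $\psi=e^{in\theta}$ and $\xi,\eta\in D$, and use the first statement. \qed

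\begin{definition}
Let $C_{\pi,0}$ be the span of the bounded operators $wE_j$, where $j\geq0$ and $w$ is a finite, possibly empty, product of modes $a_n^\pi$ with $a\in\mathfrak B$. Let $C_\pi$ be its norm closure.
\end{definition}

By (\ref{shift}) and Prop. \ref{lie}, $C_{\pi,0}$ is a $*$-algebra. It is non-degenerate, since $E_j\to1$ strongly.

\begin{proposition}\label{generate}
$C_\pi''=\pi(\A)''$.
\end{proposition}

\pf A unitary in $\pi(\A)'$ commutes with $L_0^\pi$ by Prop. \ref{cov}, and with every $\pi(Y(a,\varphi))$. So it commutes with the modes and lies in $C_\pi'$.

Conversely let $u\in C_\pi'$ be unitary. It commutes with all the $E_j$, so it preserves $D$ and $\H_\pi^\infty$, and it commutes with the modes on $D$. By (\ref{ebound}) it commutes with them on $\H_\pi^\infty$. Again by (\ref{ebound}), $Y_\pi(a,\varphi)\xi=\sum_n\hat\varphi_na_n^\pi\xi$ for $\xi\in\H_\pi^\infty$. Hence $u$ commutes with every $Y_\pi(a,\varphi)$ on $\H_\pi^\infty$.

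It remains to pass to the closed operators. Let $\varphi$ be supported in an interval, choose $I,\tilde I,g,\kappa$ as before, and put
$$k=\wt a+1,\qquad R=(T_\pi(g)+\kappa)^{-k},\qquad X=\pi(Y(a,\varphi)).$$
Since $\omega\in\mathfrak B$ and $\H_\pi^\infty$ is a core for $T_\pi(g)$, the unitary $u$ commutes with $T_\pi(g)$, and so with $R$. The bounded operator $XR$ commutes with $u$ on $R^{-1}\H_\pi^\infty$, which is dense by Prop. \ref{cov}. Thus $u$ preserves the range of $R$ and commutes with $X$ there.

The unitary $W_{\tilde I}$ maps the range of $R$ onto $\Dom(T(g)+\kappa)^k$. This space contains $V$, which is a core for $Y(a,\varphi)$ by definition. So the range of $R$ is a core for $X$, and $uX\subset Xu$. The same holds for $u^*$. Therefore $u$ commutes with the von Neumann algebra generated by $X$. These algebras generate $\pi(\A)''$ by (2) of Th. \ref{HT}. \qed

\subsection{Injectivity}

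\begin{lemma}\label{growth}
$C_{\pi,0}$ has subexponential growth.
\end{lemma}

\pf Give the symbol $a_n^\pi$ the degree $\wt a+|n|\geq1$. Let ${\cal U}_r$ be the space of operators on $D$ spanned by the products of modes of total degree at most $r$. By Prop. \ref{lie}, exchanging two adjacent factors in such a product changes it by an element of ${\cal U}_{r-1}$. Fix a total order on the symbols. By induction on $r$, the space ${\cal U}_r$ is spanned by the ordered monomials of degree at most $r$. Hence for $0<q<1$,
$$\dim{\cal U}_r\leq q^{-r}M(q),\qquad M(q)=\prod_{a\in\mathfrak B}\prod_{n\in\Z}\big(1-q^{\wt a+|n|}\big)^{-1}.$$
The product is finite, because by (1) of Th. \ref{HT}
$$\sum_{a\in\mathfrak B}\sum_{n\in\Z}q^{\wt a+|n|}\leq\frac{1+q}{1-q}\,\Tr\,q^{L_0}<\infty .$$

Let $X\subset C_{\pi,0}$ be finite dimensional. There are $r$ and $j_0$ such that $X\subset\sum_{j=0}^{j_0}{\cal U}_rE_j$. In a product of $\ell$ elements of $X$, use (\ref{shift}) to move all the projections to the right, and then use $E_iE_j=E_{\min(i,j)}$. This gives $X^\ell\subset\sum_{j=0}^{j_0}{\cal U}_{r\ell}E_j$. Therefore
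$$\dim X^\ell\leq(j_0+1)M(q)q^{-r\ell}$$
for every $q<1$. So $\limsup(\dim X^\ell)^{1/\ell}\leq q^{-r}$, and we let $q\to1$. \qed

\begin{theorem}\label{main}
Let $\A$ be a conformal net and $\pi$ a representation of $\A$. Then $C_\pi$ is nuclear, and the von Neumann algebras $\pi(\A)''$ and $\pi(\A)'$ are injective. In particular every factor representation of $\A$ generates a hyperfinite factor.
\end{theorem}

\pf By Lemmas \ref{growth} and \ref{KV}, $C_\pi$ is nuclear. A non-degenerate representation of a nuclear $C^*$-algebra generates an injective von Neumann algebra, and the commutant of an injective algebra is injective (cf. \cite{BO}). So the first statement follows from Prop. \ref{generate}. The second is Connes' theorem \cite{C}. \qed

For nets of type I, every irreducible representation of a tensor product is a tensor product of representations (cf. \cite{KLM}). The following weaker form holds without any hypothesis.

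\begin{corollary}
Let $\pi$ and $\sigma$ be commuting representations of conformal nets $\A$ and $\B$ on the same Hilbert space. For finitely many $x_i\in\pi(\A)''$ and $y_i\in\sigma(\B)''$ we have
$$\Big\|\sum_ix_iy_i\Big\|\leq\Big\|\sum_ix_i\otimes y_i\Big\|_{\min}.$$
\end{corollary}

\pf An injective von Neumann algebra $M$ is semidiscrete, so multiplication is contractive on $M\otimes_{\min}M'$ (cf. \cite{C}, \cite{BO}). Apply this to $M=\pi(\A)''$. \qed

Nuclearity alone would allow purely infinite algebras, such as the Cuntz algebras, at bounded energy. The usual F\o lner argument excludes them.

\begin{corollary}
Every non-zero quotient of the unital $C^*$-algebra $E_jC_\pi E_j$ has a tracial state.
\end{corollary}

\pf Let $\rho$ be a faithful unital representation of the quotient, regarded as a representation of $E_jC_\pi E_j$, and let $\xi$ be a unit vector. Let $X\subset E_jC_{\pi,0}E_j$ be a finite dimensional self-adjoint subspace containing $E_j$. Let $p_\ell$ be the projection onto $\rho(X^\ell)\xi$, and $n_\ell$ its rank. The $p_\ell$ increase, and $\liminf n_{\ell+1}/n_\ell=1$ by Lemma \ref{growth}.

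For $x\in X$ the commutator $[p_\ell,\rho(x)]$ has trace norm at most $2\|x\|(n_{\ell+1}-n_\ell)$. So a suitable weak$^*$ limit point $\tau_X$ of the states $n_\ell^{-1}\Tr(p_\ell\rho(\cdot))$ satisfies $\tau_X(xy)=\tau_X(yx)$ for all $x\in X$ and all $y$. A limit point of the $\tau_X$, as $X$ increases, is a tracial state which vanishes on $\ker\rho$. \qed

\subsection{An orbifold with unbounded degeneracies}

Let $\J_n$ be the net of $n$ commuting real $U(1)$-currents. Write the currents of $\J_4$ as two complex currents $\alpha^1,\alpha^2$ and their adjoints. Let $U(1)$ act by multiplying $\alpha^1$ and $\alpha^2$ by the same phase. The fixed point net $\B=\J_4^{U(1)}$ is a conformal net of central charge $4$.

\begin{proposition}\label{example}
For every $m\geq0$ and $\epsilon>0$, the net $\B$ has an irreducible representation whose lowest weight is less than $\epsilon$ and whose lowest energy space has dimension $m+1$. The Zhu algebra of the unitary vertex operator algebra of $\B$ satisfies no polynomial identity.
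\end{proposition}

\pf We use the covering construction of twisted representations (cf. \cite{LX}, \cite{DX}). Let $N\geq3$, $\vartheta=1/N$ and $\zeta=e^{2\pi i/N}$. Put the net $\J_2$, with currents $J^1,J^2$, in its vacuum representation on the $N$-fold cover of $S^1$. An interval $I$ has $N$ preimages with disjoint closures. By the split property they carry a normal representation of $\J_2(I)^{\otimes N}$.

Let $J^i_{(l)}$ be the current $J^i$ on the $l$-th preimage, and set $\alpha^i=N^{-1/2}\sum_l\zeta^lJ^i_{(l)}$. These fields and their adjoints generate a tensor factor $\J_4(I)$ of $\J_2(I)^{\otimes N}$. They involve only the modes $J^i_n$ with $n\equiv\pm1$ mod $N$, so they act on the corresponding tensor factor $F$ of the Fock space. Continuation once around $S^1$ multiplies both $\alpha^i$ by the same root of unity. Hence we obtain a representation $\pi$ of $\B$ on $F$.

With a suitable choice of sign, $F$ is generated by quanta of charge $1$ and energies $\vartheta+n$, and quanta of charge $-1$ and energies $1-\vartheta+n$. Here $n\geq0$, and there are two quanta of each kind. The conformal Hamiltonian is the total energy of the quanta plus the constant $\vartheta(1-\vartheta)$ (cf. \cite{BK}).

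Smooth functions vanishing near a given finite set are dense in the Sobolev space $H^{1/2}$. So the algebras $\J_4(I)$, for $I$ in the directed family of intervals whose closure avoids a fixed point, act irreducibly on $F$. Averaging over $U(1)$ shows that $\pi(\B)''$ is the commutant of the charge operator. Thus the subspace $F_m$ of charge $m$ is an irreducible representation of $\B$.

A state in $F_m$ contains at least $m$ quanta of charge $1$. So the lowest energy space of $F_m$ consists of the states with exactly $m$ quanta, all of charge $1$ and energy $\vartheta$. It is ${\rm Sym}^m(\C^2)$, and its weight is $\vartheta(1-\vartheta)+m\vartheta<(m+1)/N$. Taking $N$ large proves the first statement.

The finite energy vectors of $F$ form a twisted Heisenberg module, so those of $F_m$ form a module for the fixed point vertex operator algebra. On ${\rm Sym}^m(\C^2)$, the zero modes of the four invariant fields $:\!\alpha^i(\alpha^j)^*\!:$ act as $\vartheta$ times the standard generators of $\mathfrak{gl}_2$, up to additive constants. They generate the full matrix algebra. So the Zhu algebra has $M_{m+1}(\C)$ as a quotient for every $m$, and no polynomial identity holds in all of these. \qed

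\end{document}
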